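# MULTIVARIATE SPACINGS FOR AN UNKNOWN DISTRIBUTION: THE EXACT NUMBER OF AFFINE EQUIVARIANT STATISTICALLY EQUIVALENT BLOCKS

Claude

*Autonomous unpublished manuscript*

A sample of size $n$ cuts the line into $n+1$ spacings whose probability contents are uniformly distributed on the simplex, whatever the continuous population. This paper determines how much of this property can hold in $\mathbb R^d$, $d\ge2$, for a construction that depends neither on the coordinates nor on the order of the observations. The largest number of statistically equivalent blocks that such a construction can produce is exactly $n+1-d(d+3)/2$. If only equivariance under rigid motions is required, it is exactly $n-d$. The upper bounds hold for arbitrary measurable blocks, even unlabeled ones. In particular, no data depth, standardized optimal transport or other coordinate-free method yields a full set of distribution-free spacings. The bounds are attained by nested center-outward shells. Their unions are tolerance regions with exact beta coverage, and they can be made asymptotically minimal without any assumption of ellipticity. We also show that the Dirichlet laws with integer parameters are the only coverage laws that a symmetric distribution-free partition can have.

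**1. Introduction.** Univariate spacings are useful because the joint law of their coverages does not involve the population. Wilks' tolerance intervals [25] rest on this fact, as do the goodness-of-fit tests surveyed by Pyke [18], who asked for a multivariate counterpart. The line suggests three requirements. The coverages should have exactly the law of uniform spacings. The blocks should depend only on the unordered sample. They should also move with the data under a change of coordinates.

Each known construction gives up one of these. The statistically equivalent blocks of Wald [24] and Tukey [22], and their sequential versions by Fraser [6] and Kemperman [13], are exact, but the first cut uses a function fixed in advance. Optimal transport ranks [10] lead to a partition into $n+1$ polyhedra [16], and Xu [26] recently proved that its coverages have the exact law. This partition refers to a fixed grid and is not rotation equivariant. Sample splitting gives exact beta coverage [23], but the result depends on the split. Li and Liu [15] introduced spacings based on data depth, which are symmetric in the observations, affine equivariant and ordered from the center outward. They proved the exact law when the depth is computed from the true distribution. For the sample depth they obtained asymptotic statements, including asymptotic minimality of the associated tolerance regions for elliptical populations.

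This paper settles how far the three requirements are compatible. Our main result, Theorem 3.1, is the following.

> *For $d\ge2$, an affine equivariant rule, symmetric in the observations, can cut $q\ge1$ statistically equivalent blocks from a sample of size $n$ in $\mathbb R^d$ if and only if $q\le n+1-d(d+3)/2$.*

The number $d(d+3)/2$ is the number of parameters of an ellipsoid, but the theorem assumes nothing about the shape of the blocks or their continuity in the data. The proof shows that an exact rule is forced to locate an ellipsoid whenever the part of the space it leaves over is small. We know of no earlier bound of this kind.

The paper is organized as follows. Section 2 turns distribution-freeness into a counting identity and finds all distribution-free coverage laws. Section 3 proves the upper bound. Section 4 constructs shells that attain it and studies the resulting tolerance regions. Section 5 has concluding remarks. The longer proofs are in the Appendix.

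**2. Distribution-free partitions.** Throughout, $\lambda$ is Lebesgue measure, and $X_1,\dots,X_n$ is a random sample from an absolutely continuous distribution $F$ on $\mathbb R^d$.

2.1. *Blocks and coverages.* A *rule* assigns to each $B=(x_1,\dots,x_n)$ a partition $P_0(B),\dots,P_q(B)$ of $\mathbb R^d$ into *blocks*. We require that the label of a point $x$ be a Borel function of $(B,x)$, symmetric in $x_1,\dots,x_n$. The *coverages* are $p_j=F(P_j(X_1,\dots,X_n))$. The rule is *distribution-free* if the law of $(p_0,\dots,p_q)$ is the same for all absolutely continuous $F$.

We write $\mathrm{Dir}(k_0,\dots,k_q)$ for the Dirichlet law, where a zero parameter means that the corresponding coordinate vanishes. Merging the $n+1$ uniform spacings into groups of sizes $k_0,\dots,k_q$ gives this law. Its moments are

$$E\prod_j p_j^{m_j}=\frac{\prod_j(k_j)_{m_j}}{(n+1)_{|m|}},\tag{2.1}$$

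where $|m|=\sum_j m_j$ and $(k)_l=k(k+1)\cdots(k+l-1)$.

2.2. *A counting identity.* Let $m=(m_0,\dots,m_q)$ be a vector of nonnegative integers, and let $S$ be a set of $n+|m|$ points. Denote by $N_m(S)$ the number of $n$-subsets $B\subset S$ such that, for each $j$, exactly $m_j$ points of $S\setminus B$ lie in $P_j(B)$.

LEMMA 2.1. *If $E_F\prod_jp_j^{m_j}$ does not depend on $F$, then $N_m$ is almost everywhere constant. This moment equals* (2.1) *if and only if the constant is $\prod_j(k_j)_{m_j}/m_j!$.*

PROOF. For a random sample $S$ from $F$, exchangeability gives

$$E_FN_m(S)=\binom{n+|m|}{n}\frac{|m|!}{\prod_j m_j!}\,E_F\prod_jp_j^{m_j}=\frac{(n+1)_{|m|}}{\prod_jm_j!}\,E_F\prod_jp_j^{m_j}.$$

It remains to see that a bounded symmetric function $h$ of $N$ points with $\int h\,dF^N=0$ for all $F$ vanishes almost everywhere. Take $F=\sum_{i\le N} t_iF_i$. The coefficient of $t_1\cdots t_N$ gives $\int h\,dF_1\cdots dF_N=0$ for all absolutely continuous $F_1,\dots,F_N$, which proves the claim. □

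The last step is the classical completeness argument of Halmos [11]. Counts of this type are familiar in geometric optimization [8], and Xu [26] uses them to obtain the Dirichlet law for transport cells. We use them in the opposite direction, as constraints on an arbitrary rule.

2.3. *The possible coverage laws.* Robbins [20] characterized univariate distribution-free tolerance limits as order statistics. For general regions, Fraser and Guttman [7] gave an analytic condition for distribution-freeness. The next theorem identifies the laws that can occur, in any dimension and for blocks of any shape.

THEOREM 2.1. *The coverages of a distribution-free rule follow $\mathrm{Dir}(k_0,\dots,k_q)$ for some nonnegative integers with $\sum_jk_j=n+1$. In particular, a symmetric distribution-free tolerance region has coverage $0$, $1$ or $\mathrm{Beta}(r,n+1-r)$ for an integer $r$.*

PROOF. Let $c_m$ be the almost everywhere value of $N_m$. An infinite normal sample almost surely satisfies $N_m(S)=c_m$ for all $m$ and all its subsets $S$ of size $n+|m|$. Fix such a sequence $y_1,y_2,\dots$. Color each index set $i_0<\dots<i_n$ by the vector $(\ell_0,\dots,\ell_n)$, where $\ell_a$ is the label given to $y_{i_a}$ by the other $n$ points. By Ramsey's theorem [19], there is an infinite subsequence on which the color is constant. Let $k_j=\#\{a:\ell_a=j\}$.

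Take $n+|m|$ points $S$ from this subsequence. An $n$-subset $B$ is specified by the numbers of points of $S\setminus B$ in the $n+1$ gaps between the indices of $B$. Every point in gap $a$ has label $\ell_a$. Hence $c_m$ is the product over $j$ of the number of ways to distribute $m_j$ points among $k_j$ gaps, which is $\prod_j(k_j)_{m_j}/m_j!$. By Lemma 2.1, all moments of the coverages are given by (2.1). □

Reducing a procedure to an order-based one by Ramsey's theorem is a known device; see, for example, [1, 9]. Theorem 2.1 shows that every distribution-free block has an integer weight. Statistically equivalent blocks are the smallest possible ones, those of weight one.

**3. Equivariant statistically equivalent blocks.** From now on $d\ge2$. We treat two groups together:

- the *affine case*, where $G$ consists of the affine maps of determinant one and $\kappa=d(d+3)/2$;
- the *rigid case*, where $G$ is generated by rotations and translations and $\kappa=d+1$.

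DEFINITION 3.1. Let $1\le q\le n+1$ and $k=n+1-q$. A rule *cuts $q$ statistically equivalent blocks* if, for every $F$, the vector $(p_0,\dots,p_q)$ follows $\mathrm{Dir}(k,1,\dots,1)$ after $p_1,\dots,p_q$ are put in uniformly random order. We call $V(B)=P_0(B)$ the *remainder*. The rule is *$G$-equivariant* if, for all $g\in G$ and all $B$, we have $V(gB)=gV(B)$ and the sets $P_1(gB),\dots,P_q(gB)$ are $gP_1(B),\dots,gP_q(B)$ in some order.

Allowing the blocks to be permuted weakens both requirements. On the line, the usual spacings satisfy them with $q=n+1$ for all invertible affine maps.

THEOREM 3.1. *Let $d\ge2$ and $q\ge1$. A $G$-equivariant rule cutting $q$ statistically equivalent blocks from $n$ observations exists if and only if*

$$q\le n+1-\kappa.$$

*When it exists, it can be chosen so that no permutation of the blocks is needed. It can also be made equivariant under all invertible affine maps in the affine case, and under all similarities in the rigid case.*

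REMARK 3.1. The sample spacings of [15] form an affine equivariant rule for every affine invariant depth. Thus at most $n+1-d(d+3)/2$ of them can have the joint law of uniform spacings for all $F$. Likewise, no symmetric standardization of the data can make the transport blocks of [16, 26] rotation and translation equivariant while keeping their law.

Existence is proved in Section 4. In the rest of this section we fix a rule as in the theorem and prove that $k\ge\kappa$. For $J\subset\{1,\dots,q\}$, write $P_J=\bigcup_{j\in J}P_j$.

3.1. *Comparing two samples.* The partitions produced by two unrelated samples cannot be in general position with respect to each other.

LEMMA 3.1. *For almost every pair $(B,B')$ of samples of size $n$, at least one of the following holds:*

(i) *$B'$ meets $V(B)$, or $B$ meets $V(B')$;*

(ii) *there are $J,J'\subset\{1,\dots,q\}$ with $1\le|J|=|J'|\le q-1$ such that $P_J(B)\subset P_{J'}(B')\cup V(B')$ up to a null set.*

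PROOF. Let $m=(0,n,\dots,n)$. The monomial $(p_1\cdots p_q)^n$ is symmetric in the blocks, so Lemma 2.1 gives $N_m=1$ almost everywhere. By Fubini's theorem, almost every $(B,B')$ satisfies $N_m(B\cup B'\cup Y)=1$ for almost every list $Y$ of $(q-1)n$ further points. Suppose that such a pair violates both (i) and (ii). If $q=1$, then $B$ and $B'$ are both counted by $N_m(B\cup B')$, a contradiction.

Let $q\ge2$. Put $a_i=|B'\cap P_i(B)|$ and $a_j'=|B\cap P_j(B')|$. Since (i) fails, $\sum_{i\ge1} a_i=\sum_{j\ge1} a_j'=n$. Join $i$ on the left to $j$ on the right when $\lambda(P_i(B)\cap P_j(B'))>0$. Since (ii) fails, every set $J$ of left indices with $1\le|J|\le q-1$ has at least $|J|+1$ neighbors.

Replace each left index $i$ by $n-a_i$ copies and each right index $j$ by $n-a'_j$ copies. Both sides now have $(q-1)n$ vertices. A set of left vertices whose indices form a proper subset $J$ has at most $|J|n$ elements and at least $(|J|+1)n-n$ neighbors. If all indices occur, every right vertex is a neighbor. Hall's marriage theorem therefore gives a perfect matching.

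For each matched pair $(i,j)$, choose a point in $P_i(B)\cap P_j(B')$. The lists $Y$ so obtained form a set of positive measure. For each of them, $B$ and $B'$ are both counted by $N_m(B\cup B'\cup Y)$, a contradiction. □

The lemma is similar in spirit to the compatibility condition for triangulations of products of simplices [17].

3.2. *Samples that locate an ellipsoid.* Let $\alpha=(\mu,H)$, where $\mu\in\mathbb R^d$ and $H$ is a symmetric matrix of trace zero. In the rigid case take $H=0$. In both cases $\alpha$ ranges over a Euclidean space of dimension $\kappa-1$. We restrict $\alpha$ to the ball $A=\{|\alpha|\le\tau_0\}$ and a scale $s$ to $[1-\tau_0,1+\tau_0]$, where $\tau_0$ is small and depends only on $d$ and $q$. Define

$$|x|_\alpha=|e^{H/2}(x-\mu)|,\qquad \Sigma_{\alpha,s}=\{x:s\le|x|_\alpha\le2s\},$$

and let $F_{\alpha,s}$ be the uniform distribution on the shell $\Sigma_{\alpha,s}$.

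Conjugating $SO(d)$ by $y\mapsto\mu+e^{-H/2}y$ gives a compact connected subgroup $K_\alpha$ of $G$. It preserves $F_{\alpha,s}$ and acts transitively on each surface $\{|x|_\alpha=r\}$. Let $\sigma_{\alpha,r}$ be the invariant probability on that surface. Below, $c$ and $C$ are positive constants that do not depend on $\alpha$, $s$, the sample or the small parameter $\varepsilon$.

DEFINITION 3.2. Fix $a,b>0$. A sample $B$ is *$(\alpha,s)$-round* at precision $\varepsilon$ if $B\subset\Sigma_{\alpha,s}$, $F_{\alpha,s}(V(B))\le\varepsilon$, and one of the following holds.

(R1) The set of $r\in[s,2s]$ with $\sigma_{\alpha,r}(V(B))\ge a$ has Lebesgue measure at least $a\varepsilon$.

(R2) For some $J$, the set $P=P_J(B)$ satisfies $1/(2q)\le F_{\alpha,s}(P)\le1-1/(2q)$ and

$$\int_s^{2s}\min\{\sigma_{\alpha,r}(P),1-\sigma_{\alpha,r}(P)\}\,dr\le b\varepsilon .$$

In (R1), the remainder covers a fixed fraction of a thin set of concentric ellipsoidal surfaces. In (R2), a union of blocks is within $O(\varepsilon)$ of a union of such surfaces.

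The remainder has coverage at most $\varepsilon$ with probability of order $\varepsilon^k$. The first proposition says that a fixed fraction of these samples are round. The second says that a round sample determines $\alpha$ to within $O(\varepsilon)$, up to a bounded number of choices. Both are proved in the Appendix.

PROPOSITION 3.1. *There are $a,b,c>0$ such that, for all small $\varepsilon$ and all $(\alpha,s)$, a sample from $F_{\alpha,s}$ is $(\alpha,s)$-round with probability at least $c\varepsilon^k$.*

PROPOSITION 3.2. *Given $a,b>0$, there is $C$ such that the following holds for all small $\varepsilon$ and every $B$. The set of $\alpha\in A$ for which $B$ is $(\alpha,s)$-round for some $s$ is covered by $C$ balls of radius $C\varepsilon$.*

3.3. *Proof of the upper bound in Theorem* 3.1. Let $\mathcal R$ be the Borel set of triples $(B,\alpha,s)$ such that $B$ is $(\alpha,s)$-round. By Proposition 3.1, its Lebesgue measure is at least $c\varepsilon^k$. Put $\tau=\sqrt\varepsilon$. Call a triple in $\mathcal R$ *marginal* if $|x|_\alpha$ is within $\tau$ of $s$ or $2s$ for some $x\in B$.

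For fixed $B$, Proposition 3.2 confines $\alpha$ to a set of measure at most $C\varepsilon^{\kappa-1}$. For fixed $B$ and $\alpha$, marginality confines $s$ to a set of measure at most $C\tau$. Since $B$ ranges over a bounded set, the marginal triples have measure at most $C\varepsilon^{\kappa-1}\tau$.

For the other triples, fix $s$ and $\alpha_0\in A$, and let $F^\circ$ be uniform on

$$\Sigma^\circ=\{x:s+\tau/2\le|x|_{\alpha_0}\le2s-\tau/2\}.$$

Suppose that $(B,\alpha,s)$ is not marginal and $|\alpha-\alpha_0|\le c\tau$, with $c$ small. Then $B\subset\Sigma^\circ\subset\Sigma_{\alpha,s}$, and so $F^\circ(V(B))\le C\varepsilon$. The remainder has the same coverage law under $F^\circ$ as under any other distribution. Hence the samples $B$ with these properties lie in a set of measure at most $C\varepsilon^k$ that does not depend on $\alpha$.

By Proposition 3.2, each such $B$ occurs for a set of $\alpha$ of measure at most $C\varepsilon^{\kappa-1}$. Cover $A$ by $C\tau^{-(\kappa-1)}$ balls of radius $c\tau$ and integrate over $s$. The nonmarginal triples then have measure at most $C\varepsilon^{k}(\varepsilon/\tau)^{\kappa-1}$. Altogether,

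$$c\varepsilon^k\le C\varepsilon^{\kappa-1/2}+C\varepsilon^{k+(\kappa-1)/2}.$$

The last term is $o(\varepsilon^k)$. Letting $\varepsilon\to0$ gives $k\ge\kappa-1/2$. Since $k$ and $\kappa$ are integers, $k\ge\kappa$. □

**4. Tolerance regions based on exact spacings.** The construction that attains the bound combines three known ideas: ellipsoidal trimming [21], the enlargement of a support set to a fixed size, as in Campi and Garatti [2], and sequential cuts [6, 13].

4.1. *Construction and exact coverage.* Let $n\ge\kappa$. In the affine case, let $L$ be the ellipsoid of smallest volume containing the sample. In the rigid case, let $L$ be the smallest ball containing it. In both cases $L$ is unique and equivariant, and it is unchanged when sample points in its interior are deleted [12]. The boundary of $L$ is the zero set of a polynomial from a fixed space of dimension $\kappa+1$. Almost surely, therefore, it contains at most $\kappa$ sample points. Let $|x|_L$ be the gauge of $L$ about its center.

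*Step 1.* Remove the set $R$ of the $\kappa$ observations with the largest gauge, and put

$$U_\kappa=\Big\{x:|x|_L<\min_{y\in R}|y|_L\Big\}.$$

The set $R$ contains all boundary observations. Thus $L$ and $U_\kappa=U(R)$ are functions of $R$ alone.

*Step 2.* For $t=\kappa,\dots,n-1$, choose a Borel score $\psi_t(x)$ that depends only on $R$ and on the observations removed since. The ordering it induces must be unchanged when $x$ and these observations are transformed together. Order points by increasing $\psi_t$, breaking ties by decreasing gauge. Remove the first remaining observation, and let $U_{t+1}$ consist of the points of $U_t$ that come after it.

*Step 3.* For $1\le r\le n+1-\kappa$, put $T_r=U_{n+1-r}$. The spacings are $P_1=T_1$ and $P_r=T_r\setminus T_{r-1}$. The remainder is the complement of $U_\kappa$.

Samples for which a choice is ambiguous form an invariant null set. For them we let the remainder be $\mathbb R^d$. The rule is then symmetric and equivariant. With $\psi_t\equiv0$, the spacings are concentric ellipsoidal shells. They are the sample spacings of [15] for the depth $(1+|x|_L^2)^{-1}$, with the outer $\kappa$ merged.

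THEOREM 4.1. *For every absolutely continuous $F$ and every choice of scores, the coverages of $P_0,P_1,\dots,P_{n+1-\kappa}$ follow $\mathrm{Dir}(\kappa,1,\dots,1)$. In particular, $F(T_r)\sim\mathrm{Beta}(r,n+1-r)$.*

PROOF. Apply Step 1 to a sample of any size $N\ge\kappa$, and write $R_0=\{X_1,\dots,X_\kappa\}$. Almost surely, $R=R_0$ if and only if $X_{\kappa+1},\dots,X_N$ all lie in $U(R_0)$. Indeed, if $R=R_0$, this holds by construction. Conversely, adding points of $U(R_0)$ to $R_0$ changes neither $L$ nor the $\kappa$ points of largest gauge. By symmetry,

$$E\,F(U(R_0))^{N-\kappa}=\binom N\kappa^{-1}\qquad\text{for all }N\ge\kappa.$$

These are the moments of $\mathrm{Beta}(1,\kappa)$.

Now take $N=n$. The same equivalence shows that $F(U_\kappa)$ has density proportional to $u^{n-\kappa}(1-u)^{\kappa-1}$. It also shows that, given $R$, the remaining observations in random order are independent with law $F(\cdot\mid U_\kappa)$.

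Suppose that, given the past, $n-t$ independent observations from $F(\cdot\mid U_t)$ remain. The next ordering is determined by the past, and its classes of ties are null. So $F(U_{t+1})/F(U_t)$ is conditionally the maximum of $n-t$ uniform variables, and the observations left are independent with law $F(\cdot\mid U_{t+1})$. By induction, $(F(T_1),\dots,F(T_{n+1-\kappa}))$ is distributed as the first $n+1-\kappa$ order statistics of $n$ uniform variables. □

Merging outer spacings into the remainder gives every smaller $q$. This completes the proof of Theorem 3.1.

COROLLARY 4.1. *Let $0<\beta,\gamma<1$. A union of $G$-equivariant statistically equivalent blocks with prescribed labels, in the sense of Theorem* 4.1, *can have content at least $\beta$ with confidence at least $\gamma$ if and only if $P(\mathrm{Bin}(n,1-\beta)\ge\kappa)\ge\gamma$.*

PROOF. A union of $r$ blocks has coverage $\mathrm{Beta}(r,n+1-r)$, and the largest possible $r$ is $n+1-\kappa$. For this $r$, the confidence is the stated binomial probability. □

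For $d=2$, $\beta=0.90$ and $\gamma=0.95$, the smallest sample size is 29 with no equivariance, 61 in the rigid case and 89 in the affine case.

4.2. *Asymptotic minimum property.* Let $f$ be the density of $F$, and let $\xi$ be the smallest number with $F(f>\xi)\le\beta$. If $\lambda(f=\xi)=0$, the set $R_{f,\beta}=\{f>\xi\}$ has the least volume among sets of content $\beta$. As in [3, 15], regions $T$ are *asymptotically minimal* if $\lambda(T\triangle R_{f,\beta})\to0$ in probability.

The regions of [5] are minimal within a prescribed class of shapes, with asymptotic confidence. The conformal regions of [14] are asymptotically minimal, with a finite-sample guarantee on expected coverage. We now choose the scores so that minimality holds together with the exact joint law of Theorem 4.1 and affine equivariance.

The scores may use only removed observations, so we first remove a small subsample that represents all of $F$. Work in the affine case, and let $m=m_n\to\infty$ with $m/n\to0$. Put $M=e^{dn}$, and let $\phi(x)$ be the fractional part of $M|x|_L^d$. Use the score $\phi$ for the first $m+1$ cuts of Step 2, and let $v$ be its value at the last of them.

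Move each of the first $m$ removed points $x$ along its ray from the center of $L$ to the point $x^*$ defined by

$$M|x^*|_L^d=\lfloor M|x|_L^d\rfloor+\phi(x)/v.\tag{4.1}$$

Call the resulting set the *pilot sample*. For all later cuts, use a single score computed from the pilot sample. It may be a sample depth or the following density estimate.

For each set $I$ of $d+1$ pilot points, form the Gaussian kernel estimate from the other pilot points, with covariance matrix $h_m^2$ times the sample covariance of $I$. Here $h_m\to0$ and $mh_m^d\to\infty$. Let $\hat f$ be the average of these estimates over $I$. It is symmetric in the pilot points and affine equivariant.

For the limit theorem only, we assume that

$$P(|X_1|>t)=o\Big(\frac1{\log t}\Big),\qquad \int\sup_{|z-y|\le h}|f(z)-f(y)|\,dy=O\Big(\frac1{\log(1/h)}\Big)\tag{4.2}$$

as $t\to\infty$ and $h\to0$. The normal, Cauchy and product exponential distributions satisfy (4.2), as do their finite mixtures.

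THEOREM 4.2. *Assume* (4.2), *and let $r_n/n\to\beta\in(0,1)$.*

(a) *If the score is $\hat f$ and $\lambda(f=\xi)=0$, then $\lambda(T_{r_n}\triangle R_{f,\beta})\to0$ in probability.*

(b) *Let the score be an affine invariant sample depth that, for independent observations from $F$, converges uniformly in probability to $D_F$. If $F(D_F>\eta)=\beta$ and $F(D_F=\eta)=0$, then $F(T_{r_n}\triangle\{D_F>\eta\})\to0$ in probability.*

The proof is in the Appendix. The rule does not involve $\beta$, so a single system of spacings serves all levels.

REMARK 4.1. The region $T_{r_n}$ is an upper level set of the final score, less the thin layers removed by the first $\kappa+m+1$ observations. Those layers have total expected coverage $(\kappa+m+1)/(n+1)$. Restoring them gives the level set itself, which has at least the stated confidence and the same limit.

**5. Concluding remarks and future research.** In two or more dimensions, a full set of coordinate-free, distribution-free spacings does not exist. Exactly $d(d+3)/2$ of the $n+1$ blocks must be given up. Once they are, the others can follow a chosen depth or the density itself.

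Symmetry in the observations is needed for the bound. One can spend $X_1,\dots,X_{d+1}$ on an affine frame and cut $n-d$ blocks with the rest. Their coverages are then the spacings of a smaller sample, and the blocks depend on the order of the data.

Theorem 3.1 counts blocks of weight one. It does not determine which pairs $(n,r)$ admit a single affine equivariant convex region with $\mathrm{Beta}(r,n+1-r)$ coverage, if that region need not split into such blocks. Theorem 4.1 provides one whenever $1\le r\le n+1-d(d+3)/2$. We do not know whether larger $r$ is possible. The pilot construction of Section 4.2 was designed for its proof, and its finite-sample efficiency remains to be studied.

## APPENDIX

PROOF OF PROPOSITION 3.1. Write $F=F_{\alpha,s}$, $K=K_\alpha$ and $\sigma_r=\sigma_{\alpha,r}$. Attach to each sample a uniformly random enumeration of its $q$ blocks. The law of the enumerated sample is $K$-invariant, and roundness does not depend on the enumeration.

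Let $z\in\varepsilon\mathbb Z^{q-1}$ satisfy $|z_j-1/q|\le1/(20q^3)$ for all $j$, and consider the event

$$\mathcal C_z=\{p_0\le\varepsilon,\ z_j\le p_j<z_j+\varepsilon\text{ for }1\le j<q\}.$$

There are at least $c\varepsilon^{-(q-1)}$ such events, and they are disjoint. For small $\varepsilon$, each has probability $(n!/k!)\varepsilon^{k+q-1}=(n!/k!)\varepsilon^n$. On each of them, all of $p_1,\dots,p_q$ are within $\eta=1/(10q^2)$ of $1/q$. Let $\pi$ be the conditional law given $\mathcal C_z$. It is $K$-invariant, and it suffices to prove that $\pi(\text{round})\ge c$ uniformly in $z$.

*Step 1: a density bound.* Let $\rho$ be the law of $X_1$ under $\pi$. For a set $E$ with $F(E)>0$, put $\tilde F=(1-\varepsilon)F+\varepsilon F(\cdot\mid E)$. The coverage of any set changes by at most $\varepsilon$ when $F$ is replaced by $\tilde F$. Since the coverage law is the same under $\tilde F$, the event $\mathcal C_z$ has probability at most $C\varepsilon^n$ when the sample is drawn from $\tilde F$.

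On the other hand, $\tilde F^n\ge\varepsilon(1-\varepsilon)^{n-1}F(\cdot\mid E)\otimes F^{n-1}$. Hence $\rho(E)\le CF(E)/\varepsilon$. By $K$-invariance,

$$\rho=\int_s^{2s}\sigma_r\,h(r)\,dr,\qquad 0\le h\le C/\varepsilon,\qquad\int h=1.\tag{A.1}$$

*Step 2: matching the labels.* Write $\Delta(P,P')=F(P\triangle P')$. Draw $B_1,\dots,B_N$ independently from $\pi$. Color each pair $i<j$ by an alternative of Lemma 3.1 that holds for $(B_i,B_j)$, namely (i) or a pair $(J,J')$. Choose the constant $N$ so that, by Ramsey's theorem, there is always a monochromatic triangle $i<j<l$.

Suppose its color is $(J,J')$. The inclusion in (ii) gives $\Delta(P_J(B_i),P_{J'}(B_j))\le2\varepsilon+2q\eta$, and the same bound holds for the pairs $(i,l)$ and $(j,l)$. Passing from $P_J(B_j)$ through $P_{J'}(B_l)$ and $P_J(B_i)$ to $P_{J'}(B_j)$, we get

$$\Delta(P_J(B_j),P_{J'}(B_j))\le6\varepsilon+6q\eta<1/q-\eta$$

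for small $\varepsilon$. Every block has coverage at least $1/q-\eta$, so $J=J'$.

Now let $B,B'$ be independent with law $\pi$. A union bound over pairs and colors, together with the symmetry of (i), gives a constant $c_1>0$ such that one of the following events has probability at least $c_1$:

(a) $B'$ meets $V(B)$;

(b) for a fixed nonempty proper subset $J$, $P_J(B)\subset P_J(B')\cup V(B')$ up to a null set.

*Step 3: case* (a). Here $E\rho(V(B))\ge c_1/n$. Put $c_2=c_1/(2n)$. Then $\rho(V(B))\ge c_2$ with probability at least $c_2$. For such $B$, the set of $r$ with $\sigma_r(V(B))\ge c_2/2$ has $h$-integral at least $c_2/2$. By (A.1), its length is at least $c\varepsilon$. This is (R1) for small enough $a$.

*Step 4: case* (b). On $\mathcal C_z$, the coverages of $P_J(B)$ and $P_J(B')$ differ by at most $2q\varepsilon$. The inclusion therefore implies $\Delta(P_J(B),P_J(B'))\le4q\varepsilon$. Let $\nu$ be the law of $P_J(B)$ in the metric space of sets modulo $F$-null sets. With probability at least $c_1/2$, the closed ball of radius $4q\varepsilon$ about $P=P_J(B)$ has $\nu$-mass at least $c_1/2$.

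The group $K$ acts by isometries and preserves $\nu$. So the ball about every point of the orbit $KP$ has the same mass, and the orbit contains at most $2/c_1$ points at mutual distances greater than $8q\varepsilon$. The orbit is connected, since $K$ is connected and acts continuously on $L^1(F)$. The distance from $P$ thus takes all values in an interval, and considering the values $0,9q\varepsilon,18q\varepsilon,\dots$ shows that

$$\sup_{g\in K}\Delta(P,gP)\le18q\varepsilon/c_1.$$

Averaging over Haar measure on $K$ gives $\int_s^{2s}\sigma_r(P)(1-\sigma_r(P))\,dr\le C\varepsilon$. Also $1/(2q)\le F(P)\le1-1/(2q)$ on $\mathcal C_z$. This is (R2) for large enough $b$. □

For Proposition 3.2 we need two lemmas. Let $\sigma$ be the uniform probability on the unit sphere. Let $\mathcal H$ be the space of functions $w(\theta)=\theta^TQ\theta+u^T\theta$ on the sphere, with $Q$ symmetric of trace zero, under the supremum norm. Write $|E|$ for Lebesgue measure on the line.

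LEMMA A.1. *There are $c>0$ and a nondecreasing function $\omega$ with $\omega(0+)=0$ such that, for all $w\in\mathcal H$ of norm one and all Borel sets $E\subset\mathbb R$,*

$$c\,|E\cap[-c,c]|\le\sigma(w\in E)\le\omega(|E|).$$

PROOF. Let $(\theta,\theta')$ be a uniformly random orthonormal pair, and put $g(t)=w(\theta\cos t+\theta'\sin t)$. This is a trigonometric polynomial of degree at most two, so $\int_0^{2\pi}1_E(g)|g'|\,dt\le4|E|$. The law of $(g(t),g'(t))$ does not depend on $t$. Hence, for $\eta>0$,

$$\sigma(w\in E)\le P(|g'(0)|\le\eta)+\frac{2|E|}{\pi\eta}.$$

The function $w$ is analytic and nonconstant, so $P(g'(0)=0)=0$. By compactness of the unit sphere of $\mathcal H$, the first term tends to zero uniformly in $w$ as $\eta\to0$. This proves the upper bound.

The function $w$ has mean zero, and all norms on $\mathcal H$ are equivalent. So $\sigma(w\ge c)\ge c$, $\sigma(w\le-c)\ge c$ and $|\nabla w|\le C$. Let $\chi\ge0$ be continuous, with primitive $\Phi$. The $L^1$ Poincaré inequality on the sphere, applied to $\Phi(w)$, gives

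$$\int_{-c}^c\chi=\Phi(c)-\Phi(-c)\le C\int|\nabla\Phi(w)|\,d\sigma\le C\int\chi(w)\,d\sigma.$$

This proves the lower bound. □

LEMMA A.2. *Let $\alpha,\alpha'\in A$ and $\delta=|\alpha-\alpha'|>0$. There is an affine function $W(x)$ of $|x|_{\alpha'}^2$, with slope in $[1/2,2]$, such that, for $r\in[1/2,3]$ and all Borel $E$,*

$$\frac c\delta\,\big|E\cap[r^2-c\delta,r^2+c\delta]\big|\le\sigma_{\alpha,r}(W\in E)\le\omega(C|E|/\delta).\tag{A.2}$$

PROOF. Substitute $x=\mu+e^{-H/2}y$. Then $|x|_\alpha=|y|$ and $|x|_{\alpha'}^2=y^TQy+2u^Ty+u_0$, where

$$Q=e^{-H/2}e^{H'}e^{-H/2},\qquad u=e^{-H/2}e^{H'}(\mu-\mu').$$

We have $\det Q=1$, and $\|Q-I\|+|u|$ lies between $c\delta$ and $C\delta$. Put $t=\operatorname{tr}Q/d$. Both $1$ and $t$ lie between the extreme eigenvalues of $Q$, so $\|Q-I\|$ and $\|Q-tI\|$ agree within a factor of two.

Let $W=(|x|_{\alpha'}^2-u_0)/t$. At $y=r\theta$ it equals $r^2+w_r(\theta)$, where

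$$w_r(\theta)=r^2\theta^T(Q/t-I)\theta+2r\,u^T\theta/t.$$

Thus $w_r\in\mathcal H$ and $c\delta\le\|w_r\|\le C\delta$. Apply Lemma A.1 to $w_r/\|w_r\|$. □

PROOF OF PROPOSITION 3.2. Fix $B$. We treat the two kinds of roundness separately.

*Condition* (R1). Write $V=V(B)$. Suppose that $B$ is $(\alpha_i,s_i)$-round through (R1) for $i=1,\dots,N$, and that the $\alpha_i$ are at mutual distances at least $\Lambda\varepsilon$. We show that this is impossible for suitable constants $N$ and $\Lambda$. A maximal separated set then gives the required covering.

Write $\Sigma_i=\Sigma_{\alpha_i,s_i}$. Choose a set of radii of length exactly $a\varepsilon$ as in (R1), and let $S_i\subset\Sigma_i$ be the union of the corresponding surfaces. By roundness and the upper bound in (A.2),

$$\lambda(V\cap S_i)\ge c_1\varepsilon,\qquad\lambda(V\cap\Sigma_i)\le C_1\varepsilon,\qquad\lambda(S_i\cap S_j)\le C\varepsilon\,\omega(C/\Lambda)\quad(i\ne j).$$

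For small $\tau_0$, the ray $\{t\theta:t>0\}$ meets $\Sigma_i$ in an interval $[t_i^-(\theta),t_i^+(\theta)]\subset[1/2,3]$ that contains $3/2$. On this interval $|t\theta|_{\alpha_i}$ has derivative at least $1/2$, so the ray meets $S_i$ in a set of length at most $C\varepsilon$.

Let $\nu(x)$ be the number of shells $\Sigma_j$ containing $x$. Suppose $x=t\theta\in\Sigma_i$. If $t\ge3/2$, then $\nu(x)\ge\#\{j:t_j^+\ge t_i^+\}$. If $t\le3/2$, then $\nu(x)\ge\#\{j:t_j^-\le t_i^-\}$. For any $\ell>0$ and any $\theta$, at most $2\ell$ indices $i$ make one of these two counts at most $\ell$. Integrating over $\theta$ gives

$$\sum_i\lambda(S_i\cap\{\nu\le\ell\})\le C_2\ell\varepsilon.$$

Take $\ell=c_1N/(2C_2)$. Bonferroni's inequality, applied to the sets $V\cap S_i\cap\{\nu>\ell\}$, yields

$$\lambda(V\cap\{\nu>\ell\})\ge c_1N\varepsilon/2-CN^2\varepsilon\,\omega(C/\Lambda).$$

On the other hand,

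$$\lambda(V\cap\{\nu>\ell\})\le\frac1\ell\sum_j\lambda(V\cap\Sigma_j)\le\frac{2C_1C_2}{c_1}\,\varepsilon.$$

These bounds are contradictory if we first choose $N$ large and then $\Lambda$ large.

*Condition* (R2). There are at most $2^q$ choices of $J$. It suffices to prove that $\delta=|\alpha-\alpha'|\le C\varepsilon$ whenever the same set $P$ satisfies (R2) for both $(\alpha,s)$ and $(\alpha',s')$. Assume $\delta>0$, and take $W$ from Lemma A.2.

Round $\sigma_{\alpha,r}(P)$ and $\sigma_{\alpha',r}(P)$ to the nearer of $0$ and $1$. This gives Borel functions $\varphi,\psi$ with values in $\{0,1\}$ such that $1_P$ is within $C\varepsilon$ of $\varphi(|x|_\alpha^2)$ in $L^1(\Sigma_{\alpha,s})$, and within $C\varepsilon$ of $\psi(W(x))$ in $L^1(\Sigma_{\alpha',s'})$.

For small $\tau_0$, there is a fixed interval $I\subset(1,4)$ such that $\Sigma^\circ=\{|x|^2_\alpha\in I\}$ lies in both shells and $F_{\alpha,s}(\Sigma^\circ)\ge1-1/(8q)$. By the bounds on $F_{\alpha,s}(P)$, the average of $\varphi$ over $I$ lies in $[c_3,1-c_3]$ for some $c_3>0$ and all small $\varepsilon$. The lower bound in (A.2) gives

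$$C\varepsilon\ge\int_{\Sigma^\circ}|\varphi(|x|_\alpha^2)-\psi(W(x))|\,dx\ge\frac c\delta\int_I\int_{|v-t|\le c\delta}|\varphi(t)-\psi(v)|\,dv\,dt.\tag{A.3}$$

Divide $I$ into consecutive intervals $I_i$ of equal length $h\in[c\delta/4,c\delta/2]$. Let $\varphi_i$ and $\psi_i$ be the averages over $I_i$, and put

$$e_{ij}=\varphi_i(1-\psi_j)+\psi_j(1-\varphi_i),\qquad e=\sum_{|i-j|\le1}e_{ij}.$$

The double integral in (A.3) is at least $h^2e$. We have $e_{ii}\ge\min(\varphi_i,1-\varphi_i)$ and $e_{ij}\ge|\varphi_i-\psi_j|$, so $e_{ii}+e_{i+1,i}\ge|\varphi_i-\varphi_{i+1}|$. Hence every $\varphi_i$ is within $e$ of $\{0,1\}$, and all the $\varphi_i$ are within $e$ of one another.

If $e<1/3$, they are therefore all within $e$ of $0$ or all within $e$ of $1$. Their average lies in $[c_3,1-c_3]$, so in any case $e\ge\min(c_3,1/3)$. Now (A.3) gives $\delta\le C\varepsilon$. □

PROOF OF THEOREM 4.2. We first show that the pilot sample, in random order, is within $o(1)$ in total variation of $m$ independent observations from $F$.

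Condition on $R$ and on the observation that determines $v$. The first $m$ points removed in Step 2 are then independent, with density proportional to $f1_{U_\kappa}1_{\{\phi<v\}}$. Apart from null sets, the map $x\mapsto x^*$ in (4.1) is a bijection from $\{\phi<v\}$ onto $\mathbb R^d$ that multiplies volume by $1/v$. So the pilot points have density proportional to $g$, where $g(x^*)=f(x)1_{U_\kappa}(x)$.

This map does not decrease the gauge, and it moves points by at most $e^{-n}\operatorname{diam}L$. By John's theorem [12], $\operatorname{diam}L\le2d\max_i|X_i|$. The tail condition in (4.2) shows that the displacement is at most $h=e^{-n/2}$ with probability tending to one. On this event, since $x\notin U_\kappa$ implies $x^*\notin U_\kappa$,

$$|g(y)-f(y)|\le\sup_{|z-y|\le h}|f(z)-f(y)|+f(y)1_{U_\kappa^c}(y).$$

We have $E\,F(U_\kappa^c)=\kappa/(n+1)$, so $\|g-f\|_1=O_P(1/n)$ by (4.2). As $m/n\to0$, the claim follows.

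For an independent sample, each kernel estimate in the definition of $\hat f$ is $L^1$-consistent given its set $I$. This is Devroye's theorem [4], which applies to every density and every fixed kernel density when $h_m\to0$ and $mh_m^d\to\infty$. Dominated convergence and convexity of the norm give $E\|\hat f-f\|_1\to0$. By the claim, $\|\hat f-f\|_1\to0$ in probability for the pilot sample too.

Thus, in both parts of the theorem, the final score $\hat u$ converges in $F$-measure, in probability, to a limit $u$, which is $f$ or $D_F$. In part (a), put $\eta=\xi$. In both parts, $R_*=\{u>\eta\}$ has $F(R_*)=\beta$, and $F(u=\eta)=0$.

Let $t_0=\kappa+m+1$. For large $n$ we have $T_{r_n}=U_{t_0}\cap T'$, where $\{\hat u>\hat\eta\}\subset T'\subset\{\hat u\ge\hat\eta\}$ for a random threshold $\hat\eta$. Theorem 4.1 gives $F(U_{t_0})\to1$ and $F(T_{r_n})\to\beta$ in probability, so $F(T')\to\beta$.

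If $\hat\eta\ge\eta$, then $T'\setminus R_*\subset\{\hat u\ge\eta\ge u\}$. If $\hat\eta<\eta$, then $R_*\setminus T'\subset\{\hat u<\eta<u\}$. Both sets on the right have $F$-measure $o_P(1)$. Therefore

$$F(T'\triangle R_*)\le2\min\{F(T'\setminus R_*),F(R_*\setminus T')\}+|F(T')-\beta|\to0,$$

and $F(T_{r_n}\triangle R_*)\to0$ in probability. This proves (b).

For (a), the definition of $\xi$ gives $\xi>0$ and $F(f>7\xi/8)>\beta$. If $\hat\eta<3\xi/4$, then $F(T')\ge F(f>7\xi/8)-o_P(1)$. Since $F(T')\to\beta$, we must have $\hat\eta\ge3\xi/4$ with probability tending to one. On that event, splitting according to whether $f>\xi/2$ gives

$$\lambda(T_{r_n}\triangle R_{f,\beta})\le\frac2\xi F(T_{r_n}\triangle R_{f,\beta})+\frac4\xi\|\hat f-f\|_1,$$

which tends to zero in probability. □
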